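# A non-Gaussian conformal fixed point for Carroll scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop calculations suggest that an interacting Carroll scalar keeps its supertranslation symmetry and has a non-Gaussian renormalization group fixed point. We construct such a fixed point without perturbation theory, in every dimension $d\ge3$. The starting point is the two-derivative lattice Hamiltonian, with a fixed on-site potential that has an inverse-square tail and a bound state at threshold. We prove that all Wightman functions of $\partial_t\phi$ and of a family of composite operators have a universal continuum limit, and we compute it. The limit is unitary and local, with non-zero connected correlators of every even order. When the tail is $(4d^2-1)/(8X^2)$, it obeys the Ward identities of the conformal Carroll algebra, all supertranslations and all smooth superrotations, and $\partial_t\phi$ has exact dimension $d-\frac12$. The quartic theory, in contrast, has only Gaussian continuum limits.

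## I. Introduction

The asymptotic symmetries of flat space-time act on null infinity as conformal Carrollian transformations [1]. This underlies the proposal that scattering amplitudes are correlators of a Carrollian conformal field theory [2, 3]. It is therefore important to know whether such theories exist as quantum theories, beyond free fields.

Banerjee, Basu, Krishnan, Maulik, Mehra and Ray [4] studied this for the electric Carroll scalar on a spatial lattice of spacing $a$. They verified the supertranslation Ward identities in perturbation theory and found a non-Gaussian zero of the one-loop beta functions. Both the lattice cutoff and a frequency cutoff remain in place at that zero. They left the dilatation and superrotation Ward identities open.

Later work found obstacles. Cotler et al. [5] showed that if the on-site potential stays finite as $a\to0$, the limit is a generalized free field. Cotler, Dhivakar and Jensen [6] argued that no finite conformal Carrollian theory is at once local, two-derivative and perturbative. They obtained a non-Gaussian critical point from an $N\to0$ limit, but report that it is not conformal and has no Hilbert space. Even the free massless scalar has no distinguished regular vacuum [7]. The review [8, Sec. 5.5.1] lists as open the construction of an electric theory with non-trivial higher-point correlators.

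This leads to the question addressed here: *does a two-derivative Carroll scalar have a continuum limit that is unitary, conformal and non-Gaussian?* We show that it does. To our knowledge this is the first example.

Three earlier ideas enter the construction.

- Klauder [9, 10] built non-Gaussian ultralocal theories from a non-normalizable one-body ground state, with a singularity $|r|^{-\gamma}$ and a matching inverse-square potential. Our limit has the same algebraic structure. His sharp-time fields require $\gamma<3/2$, whereas conformal invariance will require $\gamma=d-\frac12$. Our fields must be smeared in time, and their existence needs a different argument.
- Gaigalas and Kaj [11] (see also [12]) found non-Gaussian limits of sums of heavy-tailed renewal processes, by increasing the number of copies together with the time scale. We use the same balance.
- The single-site problem is equivalent to diffusion in a logarithmic potential, whose two-time asymptotics were studied in [13, 14].

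The new results are the convergence of all real-time correlators, its universality, and the existence of the conformal point.

Section II fixes the symmetries and Section III introduces the lattice model. Section IV states the continuum limit and derives its Ward identities. Section V discusses the renormalization group (RG), and Section VI concludes. The convergence proof is in the appendices.

## II. Conformal Carrollian symmetries in brief

Let $D=d-1$ be the number of space dimensions. Consider the vector fields

$$\Big(T(\mathbf x)+\frac{z}{D}\,t\,\nabla\!\cdot\!Y\Big)\partial_t+Y(\mathbf x)\cdot\nabla , \tag{1}$$

where $z$ is the dynamical exponent. For $z=1$, conformal Killing vectors $Y$ and $T\in\mathrm{span}\{1,x_i,\mathbf x^2\}$ give the finite conformal Carroll algebra. Arbitrary $T$ are the supertranslations. Arbitrary smooth $Y$ are the superrotations of the generalized BMS algebra [15].

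The finite transformations, and their action on a scalar primary of dimension $\Delta$, are

$$\mathbf x'=\mathbf x'(\mathbf x),\qquad t'=J^{z/D}t+T(\mathbf x),\qquad O'(t',\mathbf x')=J^{-\Delta/D}O(t,\mathbf x), \tag{2}$$

with $J=|\det\partial\mathbf x'/\partial\mathbf x|$. For $z=1$ the time-dependent branch of the two-point function is [2]

$$\langle O(t_1,\mathbf x_1)O(t_2,\mathbf x_2)\rangle\propto\frac{\delta^D(\mathbf x_1-\mathbf x_2)}{(t_1-t_2-i0)^{2\Delta-D}} . \tag{3}$$

## III. Spectrum of the lattice theory

### A. Critical potentials

As in [4, 5], place one degree of freedom at each point $\mathbf x_j=aj$, $j\in\mathbb Z^D$. In lattice units,

$$H_{\rm lat}=\sum_j h_j,\qquad h=\tfrac12P^2+V(X),\qquad [X,P]=i. \tag{4}$$

With $\phi=a^{-(d-2)/2}X_j$, the operator $H_{\rm lat}/a$ is the discretization of $\int d^Dx\,[\frac12\dot\phi^2+a^{-d}V(a^{(d-2)/2}\phi)]$. We keep the function $V$ fixed as $a\to0$.

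**Definition.** Let $\theta>1$ and $\gamma=\theta+\frac12$. An even smooth potential with bounded derivatives is *$\theta$-critical* if, for some $\eta>0$,

$$V(X)=\frac{\gamma(\gamma+1)}{2X^2}+O(|X|^{-2-\eta}),\qquad |X|\to\infty, \tag{5}$$

and $h\ge0$ has a normalized ground state $\psi>0$ with energy zero.

In the variable $\ln|X|$, the equation $h\psi=0$ is an exponentially small perturbation of a constant-coefficient equation with exponents $\gamma+1$ and $-\gamma$. Levinson's theorem [16] then gives, for some $c>0$,

$$|X|^{\gamma}\psi(X)\to c,\qquad X\psi'(X)/\psi(X)\to-\gamma . \tag{6}$$

An example for every $\theta$ is

$$V=\frac{\gamma\,[(\gamma+1)X^2-1]}{2(1+X^2)^2},\qquad \psi=\frac{c}{(1+X^2)^{\gamma/2}},\qquad c^2=\frac{\Gamma(\theta+\frac12)}{\sqrt\pi\,\Gamma(\theta)} . \tag{7}$$

The spectrum of $h$ is $[0,\infty)$, so the ground state lies at the edge of the continuum. The vacuum is the product of the single-site ground states.

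### B. Scaling operators

We use two kinds of single-site operator $O$, each with an exponent $p$.

1. The momentum $P$, with $p=-1$. Its continuum field $\pi$ is the renormalized $\partial_t\phi$.
2. Any real smooth $F(X)$ with bounded derivatives and $\langle\psi,F\psi\rangle=0$ such that, for some $p\in[-1,0]$, $|X|^{-p}F(X)\to F_\pm$ as $X\to\pm\infty$.

We differentiate $\phi$ because $X$ itself has finite moments only below order $2\theta$.

The Sobolev space $H^\infty(\mathbb R)$ contains $\psi$ and is preserved by these operators and by $e^{ish}$. Hence all their lattice correlators exist.

## IV. Non-perturbative quantization

### A. The continuum limit

Rescale time along with space, using

$$\varepsilon=a^{z},\qquad z=D/\theta,\qquad\text{so that}\quad \varepsilon^\theta=a^D. \tag{8}$$

For a test function $f\in C_c^\infty(\mathbb R^d)$ define

$$O^a(f)=\varepsilon^{p/2}\sum_j\int dt\,f(t,\mathbf x_j)\,e^{ith_j/\varepsilon}\,O_j\,e^{-ith_j/\varepsilon}. \tag{9}$$

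The idea behind (8) is as follows. A site remembers its state for a lattice time $1/\varepsilon$ when it is at $|X|\sim\varepsilon^{-1/2}$, which has probability of order $\varepsilon^\theta$. The number of such sites per unit volume is then of order one, so no central limit theorem applies. There is no conflict with [5], because in continuum time units the on-site potential is $\varepsilon^{-1}V(r/\sqrt\varepsilon)$, which does not stay finite at $r=0$.

The limit is expressed through conformal quantum mechanics [17] on $L^2(\mathbb R\setminus\{0\},dr)$:

$$h_*=-\frac12\partial_r^2+\frac{\gamma(\gamma+1)}{2r^2},\qquad \Psi_*=c|r|^{-\gamma},\qquad O_*=-i\partial_r\ \text{ or }\ F_{\operatorname{sgn}r}|r|^p. \tag{10}$$

For $\operatorname{Re}\zeta>0$, the kernel of $e^{-\zeta h_*}$ vanishes when $rs<0$. For $rs>0$ it is

$$K_\zeta(r,s)=\frac{\sqrt{rs}}{\zeta}\,e^{-(r^2+s^2)/2\zeta}\,I_{\theta+1}(rs/\zeta). \tag{11}$$

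The function $O_*\Psi_*\sim|r|^{p-\gamma}$ is not square integrable. However, $K_\zeta$ vanishes like $|s|^{\gamma+1}$, so the integral

$$\xi(\zeta)=\int K_\zeta(\cdot,s)\,(O_*\Psi_*)(s)\,ds$$

converges. Lemma 3 shows that $\xi(\zeta)\in L^2$ and $\xi(\zeta+\zeta')=e^{-\zeta'h_*}\xi(\zeta)$. The operators $O_*e^{-\zeta h_*}$ are bounded, since $h_*$ dominates multiples of $-\partial_r^2$ and $r^{-2}$. We can therefore define, for $n\ge2$,

$$w_n(\zeta_1,\dots,\zeta_{n-1})=\big\langle O_{1*}\Psi_*,\ e^{-\zeta_1h_*}O_{2*}\cdots O_{n-1\,*}\,e^{-\zeta_{n-1}h_*}O_{n*}\Psi_*\big\rangle . \tag{12}$$

Here half of $e^{-\zeta_1h_*}$ is moved to the left, and both end vectors are read as the corresponding $\xi$.

**Theorem 1.** *Let $V$ be $\theta$-critical. As $a\to0$, every vacuum expectation value $\langle O_1^a(f_1)\cdots O_n^a(f_n)\rangle$ converges. The connected parts of the limit are $W_1^c=0$ and*

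$$W_n^c(t_1,\mathbf x_1;\dots;t_n,\mathbf x_n)=w_n\big|_{\zeta_k=i(t_k-t_{k+1})+0}\ \prod_{k=2}^n\delta^D(\mathbf x_1-\mathbf x_k), \tag{13}$$

*where the boundary value exists as a distribution. The limit depends on $V$ only through $\theta$ and $c$, and on $F$ only through $p$ and $F_\pm$.*

The proof is in Appendices A and B.

### B. Two-point and higher-point functions

Appendix C evaluates (12) for $n=2$:

$$w_2^{FF}=c^2\,\frac{F_+^2+F_-^2}{2}\,\frac{\Gamma(\theta-p)\,\Gamma(1+\frac p2)^2}{\Gamma(\theta+1-\frac p2)^2}\,(2\zeta)^{p-\theta},$$

$$w_2^{\pi\pi}=c^2\,\frac{\Gamma(\frac12)^2\,\Gamma(\theta+1)}{\Gamma(\theta+\frac12)^2}\,(2\zeta)^{-\theta-1}. \tag{14}$$

Let $\mathcal N$ be the field with $p=0$ and $F_\pm=1$. It arises, for example, from $F=1-B/\langle B\rangle$ with $B\ge0$ a smooth bump. Then $O_*=1$, the semigroups in (12) combine, and for every $n\ge2$

$$w_n^{\mathcal N\cdots\mathcal N}=\frac{c^2}{\theta\,\Gamma(\theta+1)}\,\big[2(\zeta_1+\dots+\zeta_{n-1})\big]^{-\theta}. \tag{15}$$

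The field $\pi$ is also non-Gaussian. For $n=2m$ and all $\zeta_k=\tau>0$,

$$w_{2m}^{\pi\cdots\pi}=\big\|e^{-\tau h_*/2}\,\partial_r\,(e^{-\tau h_*}\partial_r)^{m-2}\,\xi(\tau)\big\|^2>0\qquad(m\ge2). \tag{16}$$

The inequality is strict because $\xi(\tau)\ne0$ by (14), and both $e^{-\tau h_*}$ and $\partial_r$ are injective on square-integrable functions. A non-zero holomorphic function has a non-zero boundary value. Thus **every even connected correlator of $\pi$ is non-zero**.

### C. Unitarity and Ward identities

**Theorem 2.**

*(a) The limit is a theory of symmetric operator-valued distributions on a Hilbert space. Its Hamiltonian is non-negative, its vacuum is the only translation-invariant vector up to a factor, and fields with disjoint spatial supports commute.*

*(b) Its correlators are invariant under every transformation (2) that is defined on the supports of the test functions, with*

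$$z=D/\theta,\qquad \Delta=D-zp/2. \tag{17}$$

*Globally defined transformations are implemented by unitary operators that fix the vacuum.*

*(c) Isotropic dilatations are a symmetry if and only if $\theta=d-1$, that is, $V\sim(4d^2-1)/(8X^2)$. In that case the full correlators satisfy, for all smooth $T$ and $Y$,*

$$\sum_{k=1}^n\Big[\Big(T+\frac{t_k}{D}\nabla\!\cdot\!Y\Big)\partial_{t_k}+Y\!\cdot\!\nabla_k+\frac{\Delta_k}{D}\nabla\!\cdot\!Y\Big]_{\mathbf x_k}W_n=0, \tag{18}$$

*and $\Delta_\pi=d-\frac12$, $\Delta_{\mathcal N}=d-1$.*

*Proof.* (a) Let $A$ be a polynomial in smeared fields. On the lattice we have hermiticity, locality, $\langle A^\dagger A\rangle\ge0$ and $\langle A^\dagger[H,A]\rangle\ge0$. The commutator with $H$ only differentiates test functions, so all four properties pass to the limit by Theorem 1.

Wightman reconstruction [18] gives the Hilbert space and the fields, on a dense domain preserved by time translations. That domain is a core for $H$, so $H\ge0$. By (13), correlators factorize exactly at large spatial separation, which gives uniqueness of the vacuum.

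(b) From (11), $K_{\lambda\zeta}(\sqrt\lambda r,\sqrt\lambda s)=\lambda^{-1/2}K_\zeta(r,s)$. Changing variables in (12) gives

$$w_n(\lambda\zeta)=\lambda^{\frac12\sum_kp_k-\theta}\,w_n(\zeta). \tag{19}$$

The smeared form of (13) is $\int d^Dx\int d^nt\;w_n\prod_kf_k(t_k,\mathbf x)$. Under (2), test functions transform as $f'(t',\mathbf x')=J^{\Delta/D-1-1/\theta}f(t,\mathbf x)$.

All insertions sit at the same $\mathbf x$, so $T(\mathbf x)$ cancels in the time differences. The total power of $J$ from the measure, from (19) and from the test functions is

$$\Big(1+\frac n\theta\Big)+\Big(\sum_k\frac{p_k}{2\theta}-1\Big)+\sum_k\Big(\frac{\Delta_k}{D}-1-\frac1\theta\Big)=0 .$$

So the connected correlators are invariant, and hence so are the full ones. The induced map $A|0\rangle\mapsto A'|0\rangle$ is isometric, and it is onto when the transformation is global.

(c) Under $(t,\mathbf x)\to\lambda(t,\mathbf x)$, the connected $n$-point function of one field is multiplied by $\lambda^{n(p/2-D)+D-\theta}$. For $\pi$ it is non-zero at $n=2$ and $n=4$, so a consistent dimension exists only if $\theta=D$. In that case $z=1$, and differentiating (b) gives (18). ∎

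At $\theta=D$, equation (14) has the form (3), as it must.

Finite special conformal transformations are singular on $\mathbb R^D$. The proof of Theorem 1 uses the lattice only through $a^D\sum_j\to\int d^Dx$, so it applies equally to equidistributed sites on $S^D$. On $\mathbb R\times S^D$ the whole generalized BMS group, including the conformal Carroll group, then acts unitarily.

## V. Flow to the fixed point

### A. The quartic theory

The one-loop zeros of [4] lie in the quartic subspace, at $m^2=-\Omega^2/3$ and $\lambda=\frac{8\pi}{9}a^D\Omega^3$, where $\Omega$ is the frequency cutoff. The loop expansion parameter $\lambda/(a^D\Omega^3)$ equals $8\pi/9$ there, whatever the value of $a$. A standard correlation-inequality argument shows that no quartic tuning produces a non-Gaussian continuum field $\phi$.

**Proposition 3.** *Let $h=P^2/2M+KX^2/2+\Lambda X^4$, where $M>0$, $\Lambda>0$ and $K\in\mathbb R$ depend arbitrarily on $a$. Let $\phi^a(\tau,f)=\sum_jf(\mathbf x_j)\tilde X_j(\tau)$, with $\tilde X=Z_aX$ and $\tau$ Euclidean time. Suppose $a^{-D}\langle\tilde X(\tau)\tilde X(0)\rangle$ stays bounded as $a\to0$ for each $\tau>0$. Then all connected correlators of order three or more, at distinct times, tend to zero.*

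*Proof.* The time-discretized path integral is a ferromagnetic $\phi^4$ chain. It obeys the first Griffiths inequality and Newman's Gaussian inequality [19], and both persist in the ground state of $h$ [20]:

$$0\le\langle\tilde X(\tau_1)\cdots\tilde X(\tau_{2n})\rangle\le\sum_{\text{pairings}}\ \prod\langle\tilde X(\tau_k)\tilde X(\tau_l)\rangle .$$

Odd moments vanish. Every single-site moment of order $2n$, and hence every cumulant of that order, is therefore $O(a^{nD})$. Summing over $O(a^{-D})$ sites gives $O(a^{(n-1)D})$. ∎

### B. The critical theories

Consider the RG step that averages over blocks of side $b$ and rescales time by $b^z$. Iterating it at fixed $V$ is the limit (9). Theorem 1 says that this flow converges, and Theorem 2(b) says that its endpoint is a fixed point.

The scheme of [4] rescales time only. By (19), that step changes $c^2$ by the factor $\lambda^{-\theta}$, which the spatial rescaling restores. In particular, $c$ can be absorbed into the unit of time.

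The conformal examples from (7) are

$$d=3:\ \ V=\frac{5(7X^2-2)}{8(1+X^2)^2},\ \ \Delta_\pi=\frac52;\qquad d=4:\ \ V=\frac{7(9X^2-2)}{8(1+X^2)^2},\ \ \Delta_\pi=\frac72 .$$

In $d=3$ one has $c^2=3/4$, $w_2^{\pi\pi}=1/(3\zeta^3)$ and $w_n^{\mathcal N\cdots\mathcal N}=3/[64(\sum_k\zeta_k)^2]$.

Deepening the well is a relevant deformation.

**Proposition 4.** *Let $B\ge0$ be bounded, compactly supported and non-zero. For small $g>0$, the operator $h-gB$ has a gap $g\langle B\rangle+O(g^2)$.*

*Proof.* The essential spectrum is $[0,\infty)$, and the trial state $\psi$ gives an eigenvalue $E\le-g\langle B\rangle$. By (A1) below, $\langle v,Bv\rangle\le C\langle v,hv\rangle$ for $v\perp\psi$. So for $g\le1/2C$ there is no second negative eigenvalue.

For a unit vector $u=\alpha\psi+v$ and any $\delta>0$,

$$\langle u,Bu\rangle\le(1+\delta)\langle B\rangle+(1+\delta^{-1})\langle v,Bv\rangle .$$

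Choosing $\delta=2Cg$ gives $E\ge-g(1+2Cg)\langle B\rangle$. ∎

The gap in continuum units is $g\langle B\rangle/\varepsilon$ to leading order, so $g$ has RG eigenvalue $z$. This agrees with $D+z-\Delta_{\mathcal N}$.

The main lessons are these.

- There is a line of unitary non-Gaussian fixed points, with $0<z<D$. Supertranslation invariance is exact along the whole line.
- Each fixed point attracts every critical potential with the same tail coefficient, up to the unit of time.
- The point $z=1$ is conformal. There $\partial_t\phi$ has anomalous dimension $(d-1)/2$ relative to its canonical value $d/2$.

## VI. Conclusions

We have obtained a unitary, local, non-Gaussian conformal Carrollian theory as the continuum limit of a two-derivative lattice scalar. Compared with [4], the cutoffs are removed and the fixed point is exact. The Ward identities extend to dilatations, special conformal transformations and superrotations, for correlators of every order. The theory keeps locality, the two-derivative form and a Hilbert space. Of the assumptions in the no-go argument of [6], it gives up perturbativity. Appendix D summarizes the comparison.

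The result has limits. The theory is ultralocal, its connected correlators are spatial contact terms, and supertranslations are unbroken. It is therefore not a holographic dual of interacting gravity, for which [21] finds that locality must fail. The tail coefficient is tuned and is not selected by the flow. We have worked at zero temperature and have not constructed a full stress tensor.

Three questions remain. (i) Can a polynomial potential of fixed degree greater than four be tuned to a non-Gaussian scale-invariant limit? Proposition 3 does not exclude this. (ii) Can the fixed point be coupled to a magnetic sector while keeping conformal invariance? (iii) What are the correlators along the massive trajectory indicated by Proposition 4?

## Appendix A: Single-site estimates

Put $r=\sqrt\varepsilon X$, with $\varepsilon\le1$, and $\rho_\varepsilon=(\varepsilon+r^2)^{1/2}$. Under this unitary dilation,

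- $h/\varepsilon$ becomes $h_\varepsilon=-\frac12\partial_r^2+\varepsilon^{-1}V(r/\sqrt\varepsilon)$;
- $\varepsilon^{p/2}O$ becomes $O_\varepsilon=-i\partial_r$ or $\varepsilon^{p/2}F(r/\sqrt\varepsilon)$;
- $\psi$ becomes $\psi_\varepsilon=\varepsilon^{\theta/2}\Psi_\varepsilon$, where $\Psi_\varepsilon=\varepsilon^{-\gamma/2}\psi(r/\sqrt\varepsilon)$.

By (6), $\Psi_\varepsilon$ is bounded above and below by multiples of $\rho_\varepsilon^{-\gamma}$. It converges to $\Psi_*$, together with its first derivative, locally uniformly on $r\ne0$.

Let $Q_\varepsilon=1-|\psi_\varepsilon\rangle\langle\psi_\varepsilon|$ and $\mathcal D=C_c^\infty(\mathbb R\setminus\{0\})$. Constants $C$ do not depend on $\varepsilon$.

**Lemma 1.** *$Q_\varepsilon\to1$ strongly, and $\varphi(h_\varepsilon)\to\varphi(h_*)$ strongly for every bounded continuous $\varphi$ on $[0,\infty)$.*

*Proof.* The unit vectors $\psi_\varepsilon$ concentrate at $r=0$, so they tend weakly to zero. Since $\gamma(\gamma+1)\ge\frac34$, the space $\mathcal D$ is a core for $h_*$ [22, Thm. X.10]. For $u\in\mathcal D$, (5) gives

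$$(h_\varepsilon+1)^{-1}(h_*+1)u-u=(h_\varepsilon+1)^{-1}(h_*-h_\varepsilon)u\to0.$$

This is strong resolvent convergence, which implies the claim [22, Thm. VIII.20]. ∎

**Lemma 2.** *For $u\in H^1(\mathbb R)$ with $u\perp\psi_\varepsilon$,*

$$\|u/\rho_\varepsilon\|^2+\|u'\|^2\le C\langle u,h_\varepsilon u\rangle. \tag{A1}$$

*Consequently $\|O_\varepsilon u\|\le C\|(1+h_\varepsilon)^{1/2}u\|$.*

*Proof.* Both sides of (A1) scale in the same way, so take $\varepsilon=1$. Write $u=g\psi$ and $G=g-g(0)$. Then $\langle u,hu\rangle=\frac12\int|G'|^2\psi^2$.

On $X>0$, integration by parts and the Cauchy–Schwarz inequality give Hardy's inequality

$$\int_0^\infty\frac{|G|^2\,dX}{(1+X)^{2\gamma+2}}\le\frac{4}{(2\gamma+1)^2}\int_0^\infty\frac{|G'|^2\,dX}{(1+X)^{2\gamma}} .$$

The same holds on $X<0$. Hence $\|G\psi/\rho_1\|^2\le C\langle u,hu\rangle$.

Orthogonality gives $g(0)=-\int G\psi^2$, so $|g(0)|\le\|\rho_1\psi\|\,\|G\psi/\rho_1\|$. The norm $\|\rho_1\psi\|$ is finite because $\theta>1$. This bounds $\|u/\rho_1\|$.

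Next, $\|u'\|^2=2\langle u,(h-V)u\rangle$ and $|V|\le C\rho_1^{-2}$, which proves (A1). The last claim follows from $|\varepsilon^{p/2}F(r/\sqrt\varepsilon)|\le C\rho_\varepsilon^{\,p}\le C(1+\rho_\varepsilon^{-1})$. ∎

The vectors $O_\varepsilon\Psi_\varepsilon$ have divergent norm. The next lemma shows that the divergence is carried entirely by high energies.

**Lemma 3.** *Let $\xi_\varepsilon(\zeta)=e^{-\zeta h_\varepsilon}O_\varepsilon\Psi_\varepsilon$, with $\operatorname{Re}\zeta>0$. Let $\ell$ be the least integer with $p+2\ell>\theta$. Then $\xi_\varepsilon(\zeta)\perp\psi_\varepsilon$,*

$$\|\xi_\varepsilon(\zeta)\|\le C(1+1/\operatorname{Re}\zeta)^\ell,$$

*and $\xi_\varepsilon(\zeta)\to\xi(\zeta)$ in norm.*

*Proof.* Orthogonality follows from $\langle O\rangle=0$. The rest takes three steps.

*Step 1: invert $h$ repeatedly.* Write $O\psi=g_0\psi$, so that $g_0=F$ or $g_0=-i\psi'/\psi$. Put $q_m=p+2m$. In both cases $\int g_0\psi^2=0$, and $|X|^{-q_0}g_0$ has limits $\alpha_0^\pm$ at $\pm\infty$.

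Suppose $g_m$ has these two properties with exponent $q_m$, where $m<\ell$. Then $q_m\le\theta<2\theta$. Define $g_{m+1}$ by

$$g_{m+1}'(X)=\frac{2}{\psi^2}\int_X^\infty g_m\psi^2=-\frac{2}{\psi^2}\int_{-\infty}^Xg_m\psi^2 .$$

Since $h(g\psi)=-(\psi^2g')'/2\psi$, we have $h(g_{m+1}\psi)=g_m\psi$ as a differential equation. By (6),

$$|X|^{-q_{m+1}}g_{m+1}\to\alpha_{m+1}^\pm=\frac{2\alpha_m^\pm}{(q_m+2)(2\theta-q_m)},$$

and $g'_{m+1}$ has the differentiated asymptotic form. If $m+1<\ell$, then $g_{m+1}\psi^2$ is integrable, and we choose the integration constant to make its integral zero. For $g_\ell$ the constant is arbitrary.

Set $\Phi_m=\varepsilon^{q_m/2}g_m(r/\sqrt\varepsilon)\Psi_\varepsilon$. Then

$$\Phi_0=O_\varepsilon\Psi_\varepsilon,\qquad h_\varepsilon\Phi_{m+1}=\Phi_m,\qquad|\Phi_m|\le C\rho_\varepsilon^{\,q_m-\gamma}.$$

Moreover, $\Phi_m\to\Phi_{m*}=c\,\alpha_m^\pm|r|^{q_m-\gamma}$ locally uniformly on $r\neq0$, together with first derivatives when $m\ge1$. Direct differentiation gives $h_*\Phi_{m+1\,*}=\Phi_{m*}$ for $r\ne0$, and $\Phi_{0*}=O_*\Psi_*$.

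*Step 2: cut off.* Take $\chi\in C_c^\infty(\mathbb R)$ equal to 1 on $[-1,1]$. With $R_m=\chi'\Phi_m'+\frac12\chi''\Phi_m$,

$$\chi\Phi_m=h_\varepsilon(\chi\Phi_{m+1})+R_{m+1}. \tag{A2}$$

Iterating this identity gives

$$O_\varepsilon\Psi_\varepsilon=\sum_{m=0}^{\ell}h_\varepsilon^m\,v_m, \tag{A3}$$

where $v_0=(1-\chi)\Phi_0+R_1$, $v_m=R_{m+1}$ for $0<m<\ell$, and $v_\ell=\chi\Phi_\ell$.

Each $v_m$ converges in $L^2$ to the corresponding starred expression $v_{m*}$. The $R_m$ converge uniformly on a fixed compact set away from zero. The function $(1-\chi)\Phi_0$ is dominated by $C|r|^{p-\gamma}$ on $|r|\ge1$. Finally, $\chi\Phi_\ell$ is dominated by $C|\chi|(1+|r|^{q_\ell-\gamma})$, which is square integrable because $q_\ell>\theta$.

Apply $e^{-\zeta h_\varepsilon}$ to (A3). Since $|E^me^{-\zeta E}|\le C(\operatorname{Re}\zeta)^{-m}$ for $E\ge0$, the stated bound follows. Lemma 1 gives norm convergence to $\sum_mh_*^me^{-\zeta h_*}v_{m*}$.

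*Step 3: identify the limit.* Let $u=e^{-\bar\zeta h_*}u_0$ with $u_0\in\mathcal D$. By (11), each $h_*^mu$ is $O(|r|^{\gamma+1})$ at the origin, with derivative $O(|r|^\gamma)$. Its Wronskian with $\Phi_{m+1\,*}$ is $O(|r|^{q_{m+1}})$, which tends to zero.

We may therefore integrate the starred version of (A2) against $h_*^mu$ by parts, with no boundary terms. The resulting sum telescopes:

$$\sum_m\langle h_*^mu,v_{m*}\rangle=\int\bar u\,\Phi_{0*}=\langle u_0,\xi(\zeta)\rangle .$$

So the limit is $\xi(\zeta)$. ∎

## Appendix B: Proof of Theorem 1

Call a family of holomorphic functions on $\{\operatorname{Re}\zeta_k>0\}$ *moderate* if it is bounded by $C\prod_k(1+1/\operatorname{Re}\zeta_k)^L$, with $C$ and $L$ independent of $\varepsilon$.

*Step 1: projected correlators.* Let $b_\varepsilon$ be the expression (12) with every starred object replaced by its $\varepsilon$ version, and with $Q_\varepsilon$ inserted next to every semigroup. It consists of two end vectors $\xi_\varepsilon$, possibly one further semigroup, and operators of the form

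$$A_\varepsilon=Q_\varepsilon O_\varepsilon e^{-\zeta h_\varepsilon}Q_\varepsilon.$$

Lemma 2 gives $\|A_\varepsilon\|\le C(1+1/\operatorname{Re}\zeta)^{1/2}$. With Lemma 3, this shows that $b_\varepsilon$ is moderate.

We claim that if $y_\varepsilon\to y$ weakly, then $A_\varepsilon y_\varepsilon\to O_*e^{-\zeta h_*}y$ weakly. Uniformly bounded operators whose adjoints converge strongly preserve weak convergence. So by Lemma 1, $u_\varepsilon=e^{-\zeta h_\varepsilon}Q_\varepsilon y_\varepsilon$ tends weakly to $u=e^{-\zeta h_*}y$.

The vectors $O_\varepsilon u_\varepsilon$ are bounded by Lemma 2. For $v\in\mathcal D$ we have $O_\varepsilon v\to O_*v$ in norm, and hence

$$\langle v,O_\varepsilon u_\varepsilon\rangle=\langle O_\varepsilon v,u_\varepsilon\rangle\to\langle O_*v,u\rangle=\langle v,O_*u\rangle .$$

Applying $Q_\varepsilon$ preserves this weak limit, which proves the claim.

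Use the claim along the chain from right to left. Then pair the result with the left end vector, which converges in norm by Lemma 3. This gives $b_\varepsilon\to w_n$ pointwise. By Montel's theorem $w_n$ is holomorphic, and it obeys the same bound.

*Step 2: cumulants.* In a single-site moment, insert $1=Q_\varepsilon+|\psi_\varepsilon\rangle\langle\psi_\varepsilon|$ between consecutive operators. The moment becomes a sum over decompositions into consecutive blocks. A block of length one vanishes, and any longer block contributes $\varepsilon^\theta b_\varepsilon$. Each moment of order at least two is therefore $\varepsilon^\theta b_\varepsilon+O(\varepsilon^{2\theta})$.

The connected function $\kappa_\varepsilon$ equals the full moment plus products of at least two moments of ordered subsets. The time arguments of a subset are sums of the $\zeta_k$, so these moments obey the same bounds. Thus

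$$\varepsilon^{-\theta}\kappa_\varepsilon=b_\varepsilon+\varepsilon^\theta\times(\text{moderate}).$$

The left side is moderate and tends to $w_n$ pointwise.

*Step 3: real times.* Use the coordinates $s_k=t_k-t_{k+1}$ and $t_n$. For a test function $f$ put

$$I_\varepsilon(\sigma)=\int\varepsilon^{-\theta}\kappa_\varepsilon(\sigma+is_1,\dots,\sigma+is_{n-1})\,f\,d^nt .$$

The real-time correlator is $I_\varepsilon(0^+)$. By holomorphy, each $\sigma$-derivative can be replaced by $i\sum_k\partial_{s_k}$ acting on $f$. For $f$ supported in a fixed compact set and $0<\sigma\le1$, it follows that

$$|I_\varepsilon^{(m)}(\sigma)|\le C\|f\|_{C^m}\,\sigma^{-(n-1)L}.$$

Choose an integer $N>(n-1)L$. Taylor's formula gives

$$I_\varepsilon(0^+)=\sum_{m<N}\frac{(-1)^m}{m!}I_\varepsilon^{(m)}(1)+\frac{(-1)^N}{(N-1)!}\int_0^1\sigma^{N-1}I_\varepsilon^{(N)}(\sigma)\,d\sigma .$$

The same formula defines the boundary value of $w_n$. Dominated convergence shows that $I_\varepsilon(0^+)$ tends to this boundary value, and that $|I_\varepsilon(0^+)|\le C\|f\|_{C^N}$.

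*Step 4: sum over sites.* Connected functions are additive over independent sites. Using $\varepsilon^\theta=a^D$,

$$\langle O_1^a(f_1)\cdots O_n^a(f_n)\rangle_c=a^D\sum_j\varepsilon^{-\theta}\kappa_\varepsilon\big[f_1(\cdot,\mathbf x_j)\otimes\dots\otimes f_n(\cdot,\mathbf x_j)\big].$$

By Step 3, the summands are values of equicontinuous functions of $\mathbf x$, which have a fixed compact support and converge pointwise. The Riemann sum therefore converges to (13). Full correlators are finite sums of products of connected ones, so they converge too. ∎

## Appendix C: Derivation of (14)

On $r>0$, the functions $\sqrt{kr}\,J_{\theta+1}(kr)$ diagonalize $h_*$, with eigenvalue $k^2/2$. Weber's integral [23] gives

$$\int_0^\infty\sqrt{kr}\,J_{\theta+1}(kr)\,r^{p-\gamma}\,dr=2^{p-\theta}\,\frac{\Gamma(1+\frac p2)}{\Gamma(\theta+1-\frac p2)}\,k^{\theta-p-\frac12}.$$

The integral converges absolutely for $\theta>1$ and $-1\le p\le0$. We also have

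$$\int_0^\infty e^{-\zeta k^2/2}\,k^{2\theta-2p-1}\,dk=\tfrac12\,\Gamma(\theta-p)\,(2/\zeta)^{\theta-p}.$$

Parseval's identity on the two half-lines gives the first formula in (14). For $\pi$ we have $O_*\Psi_*=i\gamma c\,\operatorname{sgn}(r)\,|r|^{-\gamma-1}$. Setting $p=-1$ and $|F_\pm|=\gamma$, and using $\Gamma(\theta+\frac32)=\gamma\,\Gamma(\theta+\frac12)$, gives the second.

## Appendix D: Comparison of the constructions

| Construction | Cutoff removed | Hilbert space | Non-Gaussian | Conformal |
|---|---|---|---|---|
| One-loop zero [4] | no | not established | at one loop | not established |
| Finite on-site potential [5] | yes | yes | no | free case |
| $N\to0$ critical point [6] | yes | no, according to [6] | yes | no |
| Sharp-time ultralocal models [9] | yes | yes | yes | no |
| This work, $\theta=d-1$ | yes | yes | yes | yes |
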